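\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the existence of rotating planets]{A short proof of the existence of rotating planet solutions to the Euler-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gaseous planet with a solid core is described by the Euler-Poisson equations outside the core. Y.~Wu proved that steady solutions of any given mass exist if the rotation is slow or the core is heavy, and that they do not exist for fast uniform rotation. We give short, self-contained proofs of these theorems under weaker hypotheses. Existence comes from one minimization among bounded densities in a fixed cylinder, and non-existence from the maximum principle.
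\end{abstract}

\maketitle

\section{Introduction}

A self-gravitating gas around a solid core $K\subset\R^3$ obeys the Euler-Poisson system
\begin{equation}\label{eq: system}
\begin{cases}
\rho_t+\nabla\cdot(\rho\mathbf{v})=0,\\
(\rho\mathbf{v})_t+\nabla\cdot(\rho\mathbf{v}\otimes\mathbf{v})+\nabla p=\rho\nabla(B\rho+\Phi_K)
\end{cases}
\end{equation}
in $\R^3\setminus K$. The gas has density $\rho$, velocity $\mathbf{v}$ and pressure $p=f(\rho)$. It is attracted by the potential $\Phi_K$ of the core and by its own potential
\[
B\rho(\x)=\int\frac{\rho(\y)}{|\x-\y|}\,d\y .
\]
For a steady axisymmetric rotation $\mathbf{v}=r\Omega(r)\mathbf{e}_\theta$, written in cylindrical coordinates $(r,\theta,z)$, the system becomes
\begin{equation}\label{eq: EP}
\frac{\nabla p}{\rho}=\nabla(B\rho+J+\Phi_K),\qquad J(r)=\int_0^r s\Omega^2(s)\,ds,
\end{equation}
on the set where $\rho>0$. This in turn follows from the scalar relation
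\begin{equation}\label{eq: Bernoulli}
A'(\rho)=B\rho+J+\Phi_K+\lambda,\qquad A(s)=s\int_0^s\frac{f(t)}{t^2}\,dt,
\end{equation}
with $\lambda$ constant. The problem is to find a compactly supported solution of prescribed mass.

For stars, which have no core, Auchmuty and Beals \cite{AB} solved \eqref{eq: Bernoulli} by minimizing the energy at fixed mass, with $\lambda$ as the Lagrange multiplier. Li \cite{Li} treated constant $\Omega$, proving existence when it is small and non-existence when it is large. The shape and size of the solutions were studied by Caffarelli and Friedman \cite{CF} and Chanillo and Li \cite{CL}, and systems of two gaseous bodies by McCann \cite{McCann} and Chen \cite{Chen}. Jang and Makino \cite{JM} and Strauss and Wu \cite{SW1,SW2} constructed rotating stars by perturbation and continuation from spherical ones.

The problem with a core was solved by Wu \cite{Wu}, whose proofs are the only ones we know of. (Numbered references to \cite{Wu} are to the arXiv version.) For slow rotation, the central point is to keep $\lambda$ negative and away from zero. In \cite{Wu} this is done with an auxiliary non-rotating minimizer, a scaling argument for its energy and a concentration estimate, on top of existence and $L^\infty$ results adapted from \cite{AB,Li}. The heavy core theorem uses two rounds of $L^p$ iteration. The non-existence theorem uses H\"older bounds on $\rho$ and Schauder estimates.

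All of these steps can be removed. We impose a bound $\rho\le N$, with $N$ chosen in advance so that it does not affect the Euler-Lagrange equation. This replaces the $L^\infty$ theory, and a suitable choice of $N$ gives the heavy core theorem in a few lines. The bound on $\lambda$ is then read off from the equation, with no estimate of the energy: if $\lambda$ were nearly zero or positive, the core would collect a definite amount of gas, and that gas would collect more than the total mass. For non-existence, we observe that the gas lies in a cylindrical shell of cross section $O(\Omega^{-2})$, and we bound its height by the maximum principle.

Several ingredients are borrowed. Truncated minimization, and the use of a negative multiplier and axisymmetry to bound the support, go back to \cite{AB,Li}. The $1/|\x|$ tail of the potential is used to control the multiplier in \cite[Lemma 4.8]{Wu} and in \cite{SW2}. Lemmas \ref{lem: clump} and \ref{lem: height} below are versions of \cite[Lemmas 4.10--4.12]{Wu}, with the sliding argument changed so that $\Phi_K$ need not be monotone. The last comparison in Section \ref{sec: heavy} follows \cite[Lemmas 5.3--5.5]{Wu}. Lemma \ref{lem: shell} shortens \cite[Lemmas 6.4--6.6]{Wu}, and the absorption argument used there also underlies our choice of $N$. We derive the Euler-Lagrange equation by one step of a linearization scheme of the kind used by Eydeland and Turkington \cite{ET}. Lemma \ref{lem: max} combines the computation behind Poincar\'e's bound on the angular velocity \cite{Poincare} with Caffarelli's nondegeneracy argument for the obstacle problem \cite{Caffarelli}.

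\section{Statement of Results}

Throughout the paper $K$ is a bounded axisymmetric domain, $M>0$ is the mass of the gas, and densities are extended by zero inside integrals. The equation of state satisfies
\begin{equation}\label{cond: f1}
f(s)\text{ is non-negative, continuous and strictly increasing for }s>0,
\end{equation}
\begin{equation}\label{cond: f2}
\lim_{s\to0}f(s)s^{-4/3}=0,\qquad \lim_{s\to\infty}f(s)s^{-4/3}=\infty .
\end{equation}
In the existence theorems we assume that
\begin{equation}\label{cond: Phi}
\Phi_K\in C^1(\R^3)\text{ is positive and axisymmetric, and tends to $0$ at infinity},
\end{equation}
\begin{equation}\label{cond: J}
s\Omega^2(s)\text{ is non-negative and continuous on }[0,\infty).
\end{equation}
Thus $J$ is non-negative and non-decreasing in $r$. It is $C^1$ on $\R^3$, since $s\Omega^2(s)$ vanishes at $s=0$. (One may also let $\Omega$ blow up at $0$ so that $s\Omega^2(s)$ has a positive limit. The proofs are the same, but $\nabla J$ then exists only off the axis, and statements about derivatives are to be read there.)

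By a \emph{rotating planet solution} we mean a compactly supported axisymmetric continuous function $\rho:\R^3\setminus K\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item Where $\rho>0$, the pressure $p=f(\rho)$ is $C^1$, and \eqref{eq: EP} and \eqref{eq: Bernoulli} hold.
\item $\int\rho\,d\x=M$.
\end{enumerate}
In particular $\rho=f^{-1}(p)$ is differentiable where it is positive whenever $f^{-1}$ is differentiable on $(0,\infty)$, as it is for $f(s)=s^\gamma$. The statements in \cite{Wu} assert the differentiability of $\rho$ without this proviso. Remark \ref{rem: diff} shows that some such proviso is necessary.

The main theorem concerns slow rotation.

\begin{theorem}\label{thm: slow}
Assume \eqref{cond: f1}--\eqref{cond: Phi}. There are $R,\epsilon>0$, depending only on $K$, $M$, $f$ and $\Phi_K$, such that a rotating planet solution exists for every $\Omega$ satisfying \eqref{cond: J} and $J(R)\le\epsilon$. In particular, a solution exists if $\|J\|_\infty\le\epsilon$, and also if $\Omega$ is a constant with $|\Omega|\le\sqrt{2\epsilon}/R$.
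\end{theorem}

A heavy enough core can hold the gas at any rate of rotation.

\begin{theorem}\label{thm: heavy}
Assume \eqref{cond: f1}--\eqref{cond: J}. There is a $\mu_0>0$ such that for every $\mu>\mu_0$ a rotating planet solution exists with $\mu\Phi_K$ in place of $\Phi_K$.
\end{theorem}

Theorem \ref{thm: slow} covers Theorems 2.1 and 2.2 of \cite{Wu}, and Theorem \ref{thm: heavy} covers Theorems 2.3 and 2.4. We do not require $\Omega$ to be constant or $s\Omega^2(s)$ to be integrable. Nor do we require $\Phi_K$ to be non-increasing in $|z|$ for large $|z|$, which is used in \cite[Lemma 4.12]{Wu}.

For a fixed core, fast uniform rotation is impossible unless the core can trap the gas.

\begin{theorem}\label{thm: non}
Assume \eqref{cond: f1} and \eqref{cond: f2}, and let $\Phi_K=B\rho_K$ with $0\le\rho_K\in L^q(K)$, $q>3$. Suppose that $K$ satisfies the no trapping condition
\begin{equation}\label{cond: trap}
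(x_1,x_2,x_3)\notin K\quad\Longrightarrow\quad(tx_1,tx_2,x_3)\notin K\ \text{ for all }t\ge1.
\end{equation}
There is an $\Omega_0>0$ such that, for constant $\Omega>\Omega_0$, no bounded continuous function $\rho:\R^3\setminus K\to[0,\infty)$ of mass $M$ satisfies \eqref{eq: Bernoulli} where it is positive.
\end{theorem}

This is Theorem 2.5 of \cite{Wu} without its additional growth and differentiability assumptions on $f$. The three theorems are proved in Sections \ref{sec: slow}, \ref{sec: heavy} and \ref{sec: non}, after the preparation in Section \ref{sec: var}.

\section{Variational Formulation in a Cylinder}\label{sec: var}

We use three textbook facts about the Newtonian potential \cite[Chapters 6, 9 and 10]{LL}. If $\rho\in L^1(\R^3)\cap L^\infty(\R^3)$ is real valued, of any sign, then $B\rho\in C^1(\R^3)$, $\Delta B\rho=-4\pi\rho$ in the sense of distributions, and $\int\rho B\rho\ge0$. We write $S_t(\x)$ for the open ball with radius $t$ and center $\x$, and $S_t=S_t(0)$.

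\begin{lemma}\label{lem: B}
If $0\le\rho\le N$ and $\int\rho=m$, then $B\rho\le4m^{2/3}N^{1/3}$.
\end{lemma}

\begin{proof}
We may assume $m>0$. Integrating separately over $S_t(\x)$ and its complement gives $B\rho(\x)\le2\pi Nt^2+m/t$. Take $t=\frac12(m/N)^{1/3}$.
\end{proof}

\begin{lemma}\label{lem: a}
The function $a=A'$ is an increasing homeomorphism of $[0,\infty)$, and
\begin{equation}\label{eq: a limits}
\lim_{s\to0}a(s)s^{-1/3}=0,\qquad\lim_{s\to\infty}a(s)s^{-1/3}=\infty .
\end{equation}
Its inverse $g$ satisfies $(f\circ g)'=g$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Continuity and \eqref{eq: a limits} follow from $a(s)=\int_0^sf(t)t^{-2}\,dt+f(s)/s$ and \eqref{cond: f2}. For $0<s<t$, the bounds $f(s)\le f\le f(t)$ on $[s,t]$ give
\[
\frac{f(t)-f(s)}{t}\le a(t)-a(s)\le\frac{f(t)-f(s)}{s}.
\]
So $a$ is strictly increasing, and the difference quotient of $f\circ g$ between $a(s)$ and $a(t)$ lies in $[s,t]$.
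\end{proof}

We set $g=0$ on $(-\infty,0]$. Until the end of Section \ref{sec: heavy} we assume \eqref{cond: Phi} and \eqref{cond: J}, fix a closed ball $Q\subset\R^3\setminus K$ of volume $M$, and put
\[
\eta=\tfrac13\min_Q\Phi_K>0 .
\]

Let $Z_R=\{r\le R,\ |z|\le R\}$ be a cylinder containing $K\cup Q$, and let $V=J+\mu\Phi_K$ with $\mu>0$. Let $N$ be any number such that
\begin{equation}\label{eq: N}
a(N)\ge4M^{2/3}N^{1/3}+\max_{Z_R}V+a(1).
\end{equation}
This forces $N>1$, and by \eqref{eq: a limits} it holds for all large $N$. We minimize
\[
E(\rho)=\int\Big(A(\rho)-\frac12\rho B\rho-\rho V\Big)\,d\x
\]
over the set $W$ of axisymmetric measurable functions that vanish outside $Z_R\setminus K$ and satisfy $0\le\rho\le N$ and $\int\rho=M$.

\begin{prop}\label{prop: min}
$E$ has a minimizer $\rho$ in $W$, and there is a constant $\lambda$ such that
\begin{equation}\label{eq: EL}
\rho=g(B\rho+V+\lambda)\quad\text{on }Z_R\setminus K,
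\end{equation}
\begin{equation}\label{eq: lambda}
\lambda\le a(1)-3\eta\mu .
\end{equation}
If $\supp\rho$ lies in the interior of $Z_R$, then $\rho$ is a rotating planet solution for the core potential $\mu\Phi_K$.
\end{prop}

\begin{proof}
The set $W$ is convex, closed and bounded in $L^2(Z_R\setminus K)$, hence weakly compact. It contains the constant $M/|Z_R\setminus K|\le1$. The term $\int A(\rho)$ is convex and continuous on $W$, hence weakly lower semicontinuous. The other two terms are weakly continuous, because the kernel $|\x-\y|^{-1}$ belongs to $L^2(Z_R\times Z_R)$ and so defines a compact operator. Thus a minimizer $\rho$ exists.

Put $u=B\rho+V+\lambda$, and let $\sigma=\min\{g(u),N\}$ on $Z_R\setminus K$ and $\sigma=0$ elsewhere. As $\lambda$ runs through $\R$, the mass of $\sigma$ varies continuously from $0$ to $N|Z_R\setminus K|>M$. Choose $\lambda$ so that $\sigma\in W$. Since $\sigma$ and $\rho$ have the same mass,
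\[
0\le E(\sigma)-E(\rho)=\int\Big[\big(A(\sigma)-u\sigma\big)-\big(A(\rho)-u\rho\big)\Big]-\frac12\int(\sigma-\rho)B(\sigma-\rho).
\]
The last integral is non-negative. The bracket is negative wherever $\rho\ne\sigma$, because $\sigma(\x)$ is the unique minimum point of $s\mapsto A(s)-u(\x)s$ on $[0,N]$. Hence $\rho=\sigma$ almost everywhere, and we take $\sigma$ as the representative of $\rho$.

As $|Q|=M$, there is a point of $Q$ where $\rho\le1<N$. There $u\le a(1)$ and $V\ge3\eta\mu$, which proves \eqref{eq: lambda}. Now Lemma \ref{lem: B} and \eqref{eq: N} give $u\le a(N)$ on $Z_R$. So $g(u)\le N$ there, and \eqref{eq: EL} follows.

If $\supp\rho$ lies in the interior of $Z_R$, then \eqref{eq: EL} shows that $\rho$ is continuous on $\R^3\setminus K$. Where $\rho>0$ we have $a(\rho)=u$, which is \eqref{eq: Bernoulli}. Since $u\in C^1(\R^3)$, Lemma \ref{lem: a} shows that $p=(f\circ g)(u)$ is $C^1$ there, up to $\partial K$, with $\nabla p=\rho\nabla u$. This is \eqref{eq: EP}.
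\end{proof}

It remains to keep the gas away from the boundary of the cylinder. For this we note that, by \eqref{eq: EL} and continuity,
\begin{equation}\label{eq: supp}
B\rho+V+\lambda\ge0\quad\text{on }\supp\rho .
\end{equation}

\begin{remark}\label{rem: diff}
Conditions \eqref{cond: f1} and \eqref{cond: f2} alone cannot give differentiability of $\rho$. Let $\psi:[0,\infty)\to[1,2]$ be increasing with a jump at every positive rational, and define $f$ by $f^{-1}(p)=\int_0^{\sqrt p}\psi(t)\,dt$. Then $s^2/4\le f(s)\le s^2$ and both conditions hold, but $f^{-1}$ has a dense set of corners. Let $K$ be a ball, and let $\rho$ be any continuous compactly supported density of mass $M$ that satisfies \eqref{eq: EP} where positive. By \eqref{eq: EP}, $p$ is $C^1$ on $\{\rho>0\}\setminus\overline K$. It is not locally constant there, since it is continuous on the connected set $\R^3\setminus\overline K$ and vanishes far away. So $p$ is a $C^1$ coordinate on some segment, and $\rho=f^{-1}(p)$ has corners along that segment.
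\end{remark}

\section{Existence for Slow Rotation}\label{sec: slow}

In this section $\mu=1$, and all constants depend only on $K$, $M$, $f$ and $\Phi_K$. Fix $N$ with
\[
a(N)\ge4M^{2/3}N^{1/3}+\|\Phi_K\|_\infty+1+a(1),
\]
and let $m=Mg(\eta)>0$. By \eqref{eq: a limits}, $g(t)/t^3\to\infty$ as $t\to0^+$. We can therefore fix $R_0$ such that $K\cup Q\subset S_{R_0}$ and
\begin{equation}\label{eq: R0}
|S_{R_0}\setminus K|\;g\Big(\frac{m}{4R_0}\Big)>M .
\end{equation}
Define $\epsilon$ by $4\epsilon=\min\{1,\eta,m/(4R_0)\}$.

In the next three lemmas we suppose that $R\ge R_0$ and $J(R)\le\epsilon$. Then $0\le J\le\epsilon$ on $Z_R$ and \eqref{eq: N} holds, so Proposition \ref{prop: min} provides $\rho$ and $\lambda$.

\begin{lemma}\label{lem: lambda}
$\lambda<-4\epsilon$.
\end{lemma}

\begin{proof}
Suppose $\lambda\ge-4\epsilon$. By \eqref{eq: EL}, $\rho\ge g(\Phi_K-4\epsilon)\ge g(\eta)$ on $Q$, so $Q$ carries mass at least $m$. Hence $B\rho\ge m/(2R_0)$ on $S_{R_0}$. By \eqref{eq: EL} again, $\rho\ge g(m/(4R_0))$ on $S_{R_0}\setminus K$. Now \eqref{eq: R0} gives $\int\rho>M$, a contradiction.
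\end{proof}

Fix $L\ge\max\{R_0,M/\epsilon\}$ such that $\Phi_K\le\epsilon$ outside $S_L$. Define $\delta>0$ by $4\delta^{2/3}N^{1/3}=\epsilon$, and let $R_1=L+ML/\delta$.

\begin{lemma}\label{lem: clump}
If $\x\in\supp\rho$ and $|\x|\ge L$, then $S_L(\x)$ carries mass at least $\delta$. Moreover, $r<R_1$ on $\supp\rho$.
\end{lemma}

\begin{proof}
At such a point $V\le2\epsilon$, so $B\rho(\x)\ge2\epsilon$ by \eqref{eq: supp} and Lemma \ref{lem: lambda}. The gas outside $S_L(\x)$ contributes at most $M/L\le\epsilon$ to $B\rho(\x)$. The gas inside contributes at least $\epsilon$, so its mass is at least $\delta$ by Lemma \ref{lem: B}.

If $\x\in\supp\rho$ is at distance $r\ge L$ from the axis, then $S_L(\x)$ lies in a wedge about the axis of angle $2\arcsin(L/r)\le\pi L/r$. By axisymmetry, $\delta\le ML/(2r)$. Hence $r<R_1$.
\end{proof}

\begin{lemma}\label{lem: height}
There is an $R_2$, independent of $R$ and $J$, such that $|z|<R_2$ on $\supp\rho$.
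\end{lemma}

\begin{proof}
Let $h_0=L$. Since $\Phi_K$ is positive and tends to zero, we can successively choose $h_{k+1}\ge h_k+3L$ so that
\begin{equation}\label{eq: h}
M\sup_{|z|\ge h_{k+1}-L}\Phi_K<\delta\min_{r\le R_1,\ |z|\le h_k+2L}\Phi_K .
\end{equation}
Fix an integer $n>M/\delta$ and let $R_2=h_n$. We prove that $z<R_2$ on $\supp\rho$. The same argument applies to $-z$.

One of the slabs $\{h_k<z<h_{k+1}\}$, $0\le k<n$, carries mass less than $\delta$. For this $k$, Lemma \ref{lem: clump} shows that $\supp\rho$ misses $\{h_k+L\le z\le h_{k+1}-L\}$. Write $\rho=\rho_-+\rho_+$ for the parts below and above this gap. It suffices to show that $\rho_+=0$.

Otherwise, let $b\ge h_{k+1}-L$ be the height of a lowest point $\x$ of $\supp\rho_+$. The gap has width at least $L$, so $\rho_-$ vanishes on $S_L(\x)$. By Lemma \ref{lem: clump}, $\rho_+$ has mass at least $\delta$ in $\{b\le z\le b+L\}$. Translate $\rho_+$ straight down until $\x$ is at height $h_k+L$, and call the result $\tilde\rho_+$. It still lies above $\rho_-$ and $K$, so $\rho_-+\tilde\rho_+\in W$. The translation preserves $\int A(\rho_+)$, $\int\rho_+B\rho_+$ and $\int\rho_+J$. Therefore
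\[
E(\rho)-E(\rho_-+\tilde\rho_+)=\int(\tilde\rho_+-\rho_+)B\rho_-+\int(\tilde\rho_+-\rho_+)\Phi_K .
\]
The first integral is non-negative, because every point of the upper part has moved closer to every point of the lower part. The second is positive by \eqref{eq: h}. Indeed, $\tilde\rho_+$ has mass at least $\delta$ in $\{r\le R_1,\ |z|\le h_k+2L\}$, while $\rho_+$ has mass at most $M$ and lies in $\{z\ge h_{k+1}-L\}$. This contradicts the minimality of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: slow}]
Take $R=\max\{R_1,R_2\}$ and suppose $J(R)\le\epsilon$. By Lemmas \ref{lem: clump} and \ref{lem: height}, $\supp\rho$ lies in the interior of $Z_R$. By Proposition \ref{prop: min}, $\rho$ is a rotating planet solution. The two special cases follow because $J(R)\le\|J\|_\infty$, and $J(R)=\frac12\Omega^2R^2$ for constant $\Omega$.
\end{proof}

\section{Existence for Fast Rotation with a Heavy Core}\label{sec: heavy}

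Here we let $N$ grow with $\mu$, at a rate that keeps the potential of the gas below a fixed fraction of $\min_Q\mu\Phi_K$.

\begin{proof}[Proof of Theorem \ref{thm: heavy}]
Fix $R$ such that $K\cup Q\subset S_R$ and $\Phi_K\le\eta$ outside $S_R$. Define $N$ by
\[
4M^{2/3}N^{1/3}=\eta\mu .
\]
As $\mu\to\infty$, the right side of \eqref{eq: N} is $O(\mu)$, whereas $a(N)/\mu\to\infty$ by \eqref{eq: a limits}. So \eqref{eq: N} holds for all large $\mu$, and Proposition \ref{prop: min} provides $\rho$ and $\lambda$. By Lemma \ref{lem: B} and \eqref{eq: lambda}, on $Z_R\setminus S_R$ we have
\[
B\rho+V+\lambda\le\eta\mu+\big(J(R)+\eta\mu\big)+\big(a(1)-3\eta\mu\big)=J(R)+a(1)-\eta\mu .
\]
This is negative for all large $\mu$. Then $\supp\rho\subset S_R$ by \eqref{eq: supp}, and $\rho$ is a rotating planet solution by Proposition \ref{prop: min}.
\end{proof}

\section{Non-existence for Fast Rotation with a Fixed Core}\label{sec: non}

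We now assume the hypotheses of Theorem \ref{thm: non}. The potential $\Phi_K=B\rho_K$ is non-negative, bounded and continuous, and it is harmonic outside $\overline K$. Nothing else about it will be used. Let $\Omega>0$ be constant, and let $\rho$ be a bounded continuous density of mass $M$ such that
\begin{equation}\label{eq: uniform}
a(\rho)=B\rho+\Phi_K+\tfrac12\Omega^2r^2+\lambda\quad\text{on }P=\{\rho>0\}.
\end{equation}

\begin{lemma}\label{lem: shell}
There is a $C>0$, depending only on $M$, $f$ and $\Phi_K$, such that at every point of $P$ off the axis
\[
\rho\le C,\qquad a(\rho)\le C,\qquad -C\le\tfrac12\Omega^2r^2+\lambda\le0 .
\]
\end{lemma}

\begin{proof}
Starting at such a point, move along the horizontal ray that points away from the axis. By \eqref{cond: trap} the ray avoids $K$. It cannot stay in $P$, since the left side of \eqref{eq: uniform} is bounded and the right side tends to infinity. At its first point outside $P$, equation \eqref{eq: uniform} still holds by continuity, and it gives $\frac12\Omega^2r^2+\lambda=-B\rho-\Phi_K\le0$. Hence $\frac12\Omega^2r^2+\lambda\le0$ at the starting point as well.

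Let $N$ be the supremum of $\rho$ off the axis. By \eqref{eq: uniform} and Lemma \ref{lem: B},
\[
a(N)\le\|B\rho+\Phi_K\|_\infty\le4M^{2/3}N^{1/3}+\|\Phi_K\|_\infty .
\]
By \eqref{eq: a limits}, this bounds $N$, $a(N)$ and $\|B\rho+\Phi_K\|_\infty$ by a constant $C$ of the required kind. The remaining inequality follows from \eqref{eq: uniform}, since $a(\rho)\ge0$.
\end{proof}

\begin{lemma}\label{lem: max}
Let $l=1+\sup_K|z|$. If $\Omega^2\ge10C$, then $|z|\le l$ on $P$.
\end{lemma}

\begin{proof}
Suppose $|z|>l$ at some $\x_0\in P$. The closure of $S_1(\x_0)$ misses $\overline K$, and by continuity the bounds $\rho\le C$ and $a(\rho)\le C$ hold on all of it. Consider the continuous function
\[
w(\x)=a(\rho(\x))-C|\x-\x_0|^2 .
\]
In the bounded open set $G=P\cap S_1(\x_0)$, equation \eqref{eq: uniform} gives
\[
\Delta w=2\Omega^2-4\pi\rho-6C\ge0
\]
in the sense of distributions, so $w$ is subharmonic there. At each point of $\partial G$ either $\rho=0$ or $|\x-\x_0|=1$, and in both cases $w\le0$. But $w(\x_0)>0$, which contradicts the maximum principle.
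\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: non}]
Let $\Omega^2\ge10C$. By Lemma \ref{lem: shell}, the non-zero values of $r^2$ on $P$ lie in an interval of length $2C/\Omega^2$. So every horizontal section of $P$ has area at most $2\pi C/\Omega^2$. Together with Lemma \ref{lem: max} and the bound $\rho\le C$, this gives
\[
M=\int_P\rho\,d\x\le\frac{4\pi lC^2}{\Omega^2}.
\]
Hence no such $\rho$ exists when $\Omega^2>\Omega_0^2=\max\{10C,\ 4\pi lC^2/M\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
\textsc{Auchmuty, J. F. G., and Beals, R.}
Variational solutions of some nonlinear free boundary problems.
\emph{Arch. Rational Mech. Anal. 43} (1971), 255--271.

\bibitem{Caffarelli}
\textsc{Caffarelli, L. A.}
The obstacle problem revisited.
\emph{J. Fourier Anal. Appl. 4} (1998), 383--402.

\bibitem{CF}
\textsc{Caffarelli, L. A., and Friedman, A.}
The shape of axisymmetric rotating fluid.
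\emph{J. Funct. Anal. 35} (1980), 109--142.

\bibitem{CL}
\textsc{Chanillo, S., and Li, Y. Y.}
On diameters of uniformly rotating stars.
\emph{Comm. Math. Phys. 166} (1994), 417--430.

\bibitem{Chen}
\textsc{Chen, H.}
Existence for stable rotating star-planet systems.
arXiv:2602.02761 (2026).

\bibitem{ET}
\textsc{Eydeland, A., and Turkington, B.}
A computational method of solving free-boundary problems in vortex dynamics.
\emph{J. Comput. Phys. 78} (1988), 194--214.

\bibitem{JM}
\textsc{Jang, J., and Makino, T.}
On slowly rotating axisymmetric solutions of the Euler-Poisson equations.
\emph{Arch. Ration. Mech. Anal. 225} (2017), 873--900.

\bibitem{Li}
\textsc{Li, Y. Y.}
On uniformly rotating stars.
\emph{Arch. Rational Mech. Anal. 115} (1991), 367--393.

\bibitem{LL}
\textsc{Lieb, E. H., and Loss, M.}
\emph{Analysis}, 2nd ed.
American Mathematical Society, Providence, 2001.

\bibitem{McCann}
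\textsc{McCann, R. J.}
Stable rotating binary stars and fluid in a tube.
\emph{Houston J. Math. 32} (2006), 603--631.

\bibitem{Poincare}
\textsc{Poincar\'e, H.}
\emph{Figures d'\'equilibre d'une masse fluide}.
Naud, Paris, 1902.

\bibitem{SW1}
\textsc{Strauss, W. A., and Wu, Y.}
Steady states of rotating stars and galaxies.
\emph{SIAM J. Math. Anal. 49} (2017), 4865--4914.

\bibitem{SW2}
\textsc{Strauss, W. A., and Wu, Y.}
Rapidly rotating stars.
\emph{Comm. Math. Phys. 368} (2019), 701--721.

\bibitem{Wu}
\textsc{Wu, Y.}
Existence of rotating planet solutions to the Euler-Poisson equations with an inner hard core.
\emph{Arch. Ration. Mech. Anal. 219} (2016), 1--26. arXiv:1410.3719.

\end{thebibliography}

\end{document}
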